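\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\F}{{\cal F}}
\newcommand{\Y}{{\cal Y}}
\newcommand{\R}{{\cal R}}
\newcommand{\C}{{\cal C}}
\newcommand{\D}{{\cal D}}
\newcommand{\res}{\mathop{\rm res}\nolimits}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}

\title{${\cal N}=2$ linear quiver gauge theories with arbitrary masses and the Whitham hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We place the Seiberg--Witten solution of every asymptotically free or conformal linear quiver of special unitary groups, with arbitrary fundamental and bifundamental masses, in the Whitham hierarchy. The second derivatives of the prepotential with respect to any two times, or to a time and a mass, are expressed through the Riemann theta function and explicit polynomials. There is one such set of equations for each assignment of a sign to the hypermultiplets. The results of Edelstein, G\'omez--Reino, Mari\~no and Mas are thereby freed from their restriction to one gauge group, to pairwise equal masses and to low times. We check the equations against exact and semiclassical results.
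\end{abstract}

\section{Introduction}

The prepotential of an ${\cal N}=2$ gauge theory \cite{SW} can be read as the logarithm of a tau function of the Whitham hierarchy \cite{Kr,toda}. Gorsky, Marshakov, Mironov and Morozov \cite{GMMM} used this fact to write its second derivatives, for pure $SU(N)$, in terms of a Riemann theta constant. Their formulas reproduce the contact terms of the twisted theory \cite{MW,LNS}. Edelstein, G\'omez--Reino, Mari\~no and Mas \cite{EGMM} carried the computation over to a classical gauge group with fundamental matter. Their method needs the polynomial $F$ in the curve $y^2=P^2-4F$ to be a square, so the flavours must have equal masses in pairs. It also reaches only the first few times, in a range that shrinks with the beta function. They left arbitrary masses as an open problem.

Later progress has come mostly from blowup formulae. For $SU(2\ell)$ with arbitrary masses, the contact terms were related in \cite{EGM} to a singular theta characteristic, up to polynomials that must be fixed semiclassically. The $SU(2)$ theory with one flavour was treated by instanton counting in \cite{GNY}, building on \cite{NY}. Most recently, theta function expressions for contact terms and mass couplings were obtained from the blowup formula by Furrer and Manschot \cite{FM} for $SU(2)$, and by Furrer and Singh \cite{FS} for $SU(N)$ with $N_f<2N$. In that approach, and in the blowup equations of five-dimensional theories \cite{blowup}, half-integral flavour fluxes shift the argument of the theta function by mass derivatives of the prepotential. We borrow this idea. On the side of integrable systems, Marshakov and Nekrasov \cite{MN} constructed the hierarchy whose times are the microscopic couplings to ${\rm Tr}\,\phi^j$, and tau functions of quivers were studied in \cite{Ma}. To our knowledge, theta function equations for all times have not been derived for conformal theories or for several gauge groups. In the second case the curve is in general not hyperelliptic, and the kernel used in \cite{GMMM,EGMM} is unavailable.

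In this paper we derive such equations for all linear quivers with non-negative beta function coefficients, for arbitrary masses and for all times. The derivation uses only the Seiberg--Witten curve, and no blowup formula is assumed. Its main step is to attach to each choice of hypermultiplet signs a divisor of degree $g-1$, to prove that this divisor is not special, and to construct its Szeg\"o kernel algebraically. For one asymptotically free group and the lowest time, the equations are of the kind found in \cite{GNY,FM,FS}.

Section 2 describes the curve and its differentials, and Section 3 the generating differential and the prepotential. The main result is stated and derived in Section 4. Section 5 gives its closed form for supersymmetric QCD and compares it with \cite{EGMM}. Section 6 contains checks, Section 7 treats the other classical groups, and Section 8 collects some remarks. The three lemmas used in the text are proved in the appendices.

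\section{The Whitham hierarchy}

\subsection{The curve}

Consider the gauge group $SU(N_1)\times\cdots\times SU(N_{n-1})$, with a bifundamental hypermultiplet between consecutive factors and $d_\alpha$ fundamentals at the node $\alpha$. We put $N_0=N_n=0$ and assume
\begin{equation}
\beta_\alpha=2N_\alpha-N_{\alpha-1}-N_{\alpha+1}-d_\alpha\ge 0 .
\end{equation}
Write $f\in\alpha$ for a flavour at the node $\alpha$, and define
\begin{equation}
F_\alpha(x)=q_\alpha\prod_{f\in\alpha}(x-x_f),\qquad c_k=F_1\cdots F_{k-1},\qquad c_1=1 .
\end{equation}
Here $q_\alpha\neq0$ counts instantons. It equals $\Lambda_\alpha^{\beta_\alpha}$ if $\beta_\alpha>0$, and we call it a conformal coupling if $\beta_\alpha=0$. The Seiberg--Witten curve is \cite{Wi,NP}
\begin{equation}
H(x,w)=\sum_{\alpha=0}^n(-1)^\alpha P_\alpha(x)\,c_1\cdots c_\alpha\,w^{n-\alpha}=0 ,
\label{curve}
\end{equation}
with $P_0=P_n=1$ and $P_\alpha$ a polynomial of degree $N_\alpha$. At large $x$ its roots are
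\begin{equation}
w_k=c_k\frac{\Y_k}{\Y_{k-1}},\qquad
\log\Y_\alpha=N_\alpha\log x-\sum_{j\ge1}\frac{u_{\alpha,j}}{j\,x^j},\qquad \Y_0=\Y_n=1 .
\label{roots}
\end{equation}
This form of the roots fixes the leading coefficient of each $P_\alpha$. The $u_{\alpha,j}$ are the Casimirs $\langle{\rm Tr}\,\phi_\alpha^j\rangle$. We shall often use the ratios
\begin{equation}
\rho_\alpha=\frac{w_{\alpha+1}}{w_\alpha}=\frac{F_\alpha\Y_{\alpha-1}\Y_{\alpha+1}}{\Y_\alpha^2}
=q_\alpha x^{-\beta_\alpha}\bigl(1+O(1/x)\bigr).
\label{rho}
\end{equation}

Let $\mu_\alpha=u_{\alpha,1}/N_\alpha$, and choose the origin of $x$ so that $\mu_1=0$. The masses of the fundamentals and of the bifundamentals are
\begin{equation}
m_f=x_f-\mu_\alpha\quad(f\in\alpha),\qquad m_b=\mu_b-\mu_{b-1}\quad(b=2,\dots,n-1).
\end{equation}
An index $h$ will run over the hypermultiplets of both kinds.

Let $\Sigma$ be the smooth compact model of (\ref{curve}). We work in a \emph{generic vacuum}, by which we mean the following.
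\begin{enumerate}
\item The $x_f$ are distinct. As $x\to x_f$ with $f\in\alpha$, exactly $\alpha$ roots have distinct non-zero limits, and the others vanish linearly with distinct slopes. The vanishing roots define a divisor $Z_f$ of degree $n-\alpha$ on $\Sigma$.
\item $\Sigma$ is connected, (\ref{curve}) is smooth away from $x=x_f$, and the branch points of $x$ are simple.
\item The conformal couplings avoid the zeros of finitely many polynomials with constant term $1$, specified in Appendix A. This is no condition if all $\beta_\alpha>0$, and it always holds at weak coupling.
\end{enumerate}
The genus is then $g=\sum_\alpha(N_\alpha-1)$; see Appendix B.

\subsection{Punctures and differentials}

The punctures are the points of the $Z_f$ and the $n$ points $\infty_k$ at which $w=w_k$. To each hypermultiplet we attach a divisor of degree zero,
\begin{equation}
\delta_f=Z_f-\sum_{k>\alpha}\infty_k\quad(f\in\alpha),\qquad
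\delta_b=\sum_{\alpha\ge b}\Bigl(N_\alpha(\infty_{\alpha+1}-\infty_\alpha)+\sum_{f\in\alpha}\delta_f\Bigr).
\label{delta}
\end{equation}

Choose any symplectic basis of cycles $A^i,B_i$ avoiding the punctures. Let $\omega_i$ be the holomorphic differentials with $\oint_{A^i}\omega_{i'}=\delta^i_{i'}$, and $\tau$ their period matrix. Let $B(p,p')$ be the symmetric bidifferential with a double pole $dx\,dx'/(x-x')^2$ on the diagonal and vanishing $A$-periods. It obeys $\oint_{B_i}B(\cdot,p)=2\pi i\,\omega_i(p)$. Repeated indices $i,i'$ are summed.

We need two further families of differentials with vanishing $A$-periods. The differential of the third kind $\Omega_h$ has residue divisor $\delta_h$. Its periods
\begin{equation}
v_{h,i}=\frac1{2\pi i}\oint_{B_i}\Omega_h
\end{equation}
give the image of $\delta_h$ under the Abel map. The differentials of the second kind are
\begin{equation}
\Omega_{\alpha j}(p)=\R_{\alpha j}[B(p,\cdot)],\qquad
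\R_{\alpha j}[\eta]=\sum_{k>\alpha}\res_{\infty_k}\frac{x^{j+1}}{j+1}\,\eta,\qquad j\ge0 .
\end{equation}
The only poles of $\Omega_{\alpha j}$ are at $\infty_k$ with $k>\alpha$, where it differs from $-x^jdx$ by a holomorphic form.

\section{The generating 1-form and the prepotential}

Following \cite{MN}, we introduce times by deforming $q_\alpha$ into $\exp\sum_{j\ge0}t_{\alpha,j}x^j$. Finitely many times are switched on at once, and $t_{\alpha,0}=\log q_\alpha$.

Precisely, we deform the $n$-sheeted cover $x:\Sigma\to{\mathbb P}^1$ together with a multivalued function $Q$, which starts as $\log w$. The differential $dQ$ is meromorphic and its periods are kept constant. At finite $x$ its only poles are simple, with residue $1$, at the points of the $Z_f$. Near $\infty_k$ we require
\begin{equation}
Q=\log\Y_k-\log\Y_{k-1}+L_k,\qquad
L_k=\sum_{\alpha<k}\Bigl(\sum_{j\ge0}t_{\alpha,j}x^j+\sum_{f\in\alpha}\log(x-x_f)\Bigr),
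\label{Q}
\end{equation}
with $\Y_\alpha$ of the form (\ref{roots}). The generating differential and the special coordinates are
\begin{equation}
dS=-Q\,dx,\qquad a^i=\frac1{2\pi i}\oint_{A^i}x\,dQ .
\end{equation}

\medskip\noindent{\bf Lemma A.} {\it Near a generic vacuum, $a^i$, $m_h$ and $t_{\alpha,j}$ are coordinates on the space of these deformations. At fixed $x$,}
\begin{equation}
\frac{\p\,dS}{\p a^i}=2\pi i\,\omega_i,\qquad
\frac{\p\,dS}{\p m_h}=\Omega_h,\qquad
\frac{\p\,dS}{\p t_{\alpha,j}}=\Omega_{\alpha j}.
\label{whit}
\end{equation}
The proof is in Appendix A. These are the Whitham equations. The \emph{Seiberg--Witten hyperplane} is the locus where $t_{\alpha,j}=0$ for all $j\ge1$. There $Q=\log w$, and $x\,dQ$ is the Seiberg--Witten differential.

The prepotential is defined, up to a function of the masses alone, by
\begin{equation}
\frac{\p\F}{\p a^i}=\oint_{B_i}x\,dQ,\qquad
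\frac{\p\F}{\p t_{\alpha,j}}=\frac{u_{\alpha,j+2}}{(j+1)(j+2)}
=\res_\infty\frac{x^{j+1}}{j+1}\bigl(\log\Y_\alpha-N_\alpha\log x\bigr)dx .
\label{defF}
\end{equation}
To see that this is consistent, sum (\ref{Q}) over sheets:
\begin{equation}
\sum_{k\le\alpha}dS|_k=-\Bigl(\log\Y_\alpha+\sum_{k\le\alpha}L_k\Bigr)dx,\qquad
\sum_{k>\alpha}dS|_k=\Bigl(\log\Y_\alpha-\sum_{k>\alpha}L_k\Bigr)dx .
\label{sums}
\end{equation}
At fixed masses the variation of $L_k$ is a polynomial. Hence the variation of $\p\F/\p t_{\alpha,j}$ is $\R_{\alpha j}$ applied to that of $dS$. Lemma A now gives
\begin{equation}
\frac{\p^2\F}{\p a^i\p a^{i'}}=2\pi i\,\tau_{ii'},\quad
\frac{\p^2\F}{\p a^i\p t_{\alpha,j}}=2\pi i\,\R_{\alpha j}[\omega_i],\quad
\frac{\p^2\F}{\p t_{\alpha,j}\p t_{\gamma,j'}}=\R_{\alpha j}\R_{\gamma j'}B .
\label{hess}
\end{equation}
The middle expression is obtained from either equation in (\ref{defF}). The last one is symmetric because $B$ is symmetric and its double pole contributes only the residue of a polynomial. So $\F$ exists. Moreover,
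\begin{equation}
\frac{\p^2\F}{\p a^i\p m_h}=2\pi i\,v_{h,i}.
\end{equation}

\section{Prepotential derivatives}

From here on, all derivatives are evaluated on the Seiberg--Witten hyperplane.

\subsection{Signs and theta functions}

Choose $\e_h\in\{0,1\}$ for every hypermultiplet, and think of $\e_h-\frac12$ as its flux. For the bifundamental $b$ we write $\sigma_b$ in place of $\e_h$, and we set $\sigma_1=\sigma_n=0$. Define
\begin{equation}
z_\e=\sum_h\Bigl(\e_h-\frac12\Bigr)v_h,\qquad
U_\alpha=\prod_{f\in\alpha}(x-x_f)^{\e_f}.
\end{equation}
For any quantity depending on $\e$, the symbol $\Delta_h$ denotes its value at $\e_h=1$ minus its value at $\e_h=0$, the other signs being fixed.

Let $\chi_1=1$ and $\chi_{k+1}=P_k-w\chi_k/c_k$. For $k=1,\dots,n$ we introduce a meromorphic function $\psi_k$ on $\Sigma$ and a Laurent series $\phi_k$ at $x=\infty$,
\begin{equation}
\psi_k=\frac{\chi_k^{1-\sigma_k}}{U_1\cdots U_{k-1}}\prod_{b\le k}\Bigl(\frac{c_b}{w}\Bigr)^{\sigma_b},\qquad
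\phi_k=\frac{\Y_{k-1}^{1-\sigma_k}}{U_1\cdots U_{k-1}}\prod_{b\le k}\Bigl(\frac{c_b}{w_k}\Bigr)^{\sigma_b}.
\label{psi}
\end{equation}
The $\psi_k$ are modelled on the eigenvectors of Fiedler's companion matrices \cite{Fi}, which are closely related to the Steinberg section used in \cite{NP}. They define the matrix
\begin{equation}
M_{kl}(x)=\psi_k(w_l)/\phi_l .
\end{equation}
Give $x$ and the $x_f$ degree $1$, give $u_{\alpha,j}$ degree $j$, and give $q_\alpha$ degree $\beta_\alpha$. By a \emph{polynomial in the parameters} we mean a polynomial in the $u_{\alpha,j}$, the $x_f$ and the non-conformal $q_\alpha$, whose coefficients are rational in the conformal couplings and regular at weak coupling.

\medskip\noindent{\bf Lemma B.} {\it There is a factorization $M=RX$, where $R(x)$ is a polynomial matrix of determinant one and $X(x)$ is holomorphic and invertible at $x=\infty$. It is found by finitely many row operations, and has the following properties.
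\begin{itemize}
\item[(a)] The Taylor coefficients of $X^{\pm1}$ are polynomials in the parameters. For certain integers $\lambda_k$, the entry $X_{kl}$ is homogeneous of degree $\lambda_k-\lambda_l$.
\item[(b)] If $q_\alpha$ is set to zero in these polynomials, then $X_{kl}=0$ for $k>\alpha\ge l$, and the upper left $\alpha\times\alpha$ minor of $X$ does not depend on $\e$.
\end{itemize}}
The proof is in Appendix A. Two such factorizations differ by a constant matrix. Therefore $X^{-1}dX$ and
\begin{equation}
G(x,x')=X(x)^{-1}X(x')
\end{equation}
are unambiguous.

\medskip\noindent{\bf Lemma C.} {\it There is a half-integer characteristic $E$, locally constant and independent of $\e$, such that $\Theta_E(z_\e|\tau)\neq0$ for every $\e$. For $p$ near $\infty_k$ and $p'$ near $\infty_l$,}
\begin{align}
B(p,p')&=\frac{G_{kl}(x,x')\,G_{lk}(x',x)}{(x-x')^2}\,dx\,dx'
-\omega_i(p)\,\omega_{i'}(p')\,\p_i\p_{i'}\log\Theta_E(z_\e),\label{Bform}\\
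\Omega_h(p)&=-\Delta_h\Bigl[(X^{-1}dX)_{kk}+d\log\phi_k+\omega_i(p)\,\p_i\log\Theta_E(z_\e)\Bigr].\label{Oform}
\end{align}
Here $\p_i=\p/\p z_i$. The proof, which also identifies $E$, is in Appendix B.

\subsection{Second derivatives}

Introduce the constant vector fields on the Jacobian
\begin{equation}
\nabla_{\alpha j}=\frac1{2\pi i}\,\frac{\p^2\F}{\p a^i\p t_{\alpha,j}}\,\frac{\p}{\p z_i}.
\end{equation}
For $\alpha\le\gamma$, define $\C$ and $\D$ by
\begin{align}
\sum_{j,j'\ge0}\frac{(j+1)(j'+1)\,\C_{\alpha j,\gamma j'}}{x^{j+2}\,x'^{\,j'+2}}
&=-\sum_{k\le\alpha}\sum_{l>\gamma}\frac{G_{kl}(x,x')\,G_{lk}(x',x)}{(x-x')^2},\label{C}\\
\D_{h,\alpha j}&=\res_\infty\frac{x^{j+1}}{j+1}\,\Delta_h\sum_{k\le\alpha}(X^{-1}dX)_{kk}.\label{D}
\end{align}
The right-hand side of (\ref{C}) has an expansion of this form because the off-diagonal entries of $G$ vanish at $x=x'$.

\medskip\noindent{\bf Theorem.} {\it Consider a generic vacuum of any linear quiver with all $\beta_\alpha\ge0$, and any choice of $\e$. Then $\Theta_E(z_\e)\ne0$. For all $j,j'\ge0$, all $\alpha\le\gamma$ and every hypermultiplet $h$,
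\begin{align}
\frac{\p^2\F}{\p t_{\alpha,j}\,\p t_{\gamma,j'}}&=\C_{\alpha j,\gamma j'}-\nabla_{\alpha j}\nabla_{\gamma j'}\log\Theta_E(z_\e),\label{tt}\\
\frac{\p^2\F}{\p m_h\,\p t_{\alpha,j}}&=\frac{\p\mu_\alpha}{\p m_h}\,\frac{u_{\alpha,j+1}}{j+1}+\D_{h,\alpha j}-\Delta_h\nabla_{\alpha j}\log\Theta_E(z_\e).\label{mt}
\end{align}
The terms $\C_{\alpha j,\gamma j'}$ and $\D_{h,\alpha j}$ are homogeneous polynomials in the parameters, of degrees $j+j'+2$ and $j+1$, and}
\begin{equation}
\C_{\alpha j,\gamma j'}=0\ \ {\rm if}\ \ j+j'+2<\beta_\alpha+\dots+\beta_\gamma,\qquad
\D_{h,\alpha j}=0\ \ {\rm if}\ \ j+1<\beta_\alpha .
\label{vanish}
\end{equation}

\medskip\noindent{\it Proof.} The non-vanishing is part of Lemma C. The first sum in (\ref{sums}), differentiated with respect to $a^i$, gives
\begin{equation}
\sum_{k\le\alpha}\res_{\infty_k}\frac{x^{j+1}}{j+1}\,\omega_i=-\R_{\alpha j}[\omega_i]
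=-\frac1{2\pi i}\frac{\p^2\F}{\p a^i\p t_{\alpha,j}}.
\label{resom}
\end{equation}
For $k\le\alpha\le\gamma$, the function $L_k$ does not depend on $t_{\gamma,j'}$. The same sum therefore gives
\begin{equation}
\frac{\p^2\F}{\p t_{\alpha,j}\p t_{\gamma,j'}}
=-\sum_{k\le\alpha}\sum_{l>\gamma}\res_{p=\infty_k}\res_{p'=\infty_l}\frac{x^{j+1}x'^{\,j'+1}}{(j+1)(j'+1)}\,B(p,p').
\end{equation}
Inserting (\ref{Bform}) and using (\ref{resom}) we obtain (\ref{tt}).

For the mass derivative we need the dependence of $\phi_k$ on the signs. It is read off from (\ref{psi}):
\begin{equation}
\begin{array}{lll}
\mbox{raising $\e_f$, $f\in\kappa$:}&\phi_k\to\phi_k/(x-x_f)\ \ (k>\kappa),&\\[2pt]
\mbox{raising $\sigma_b$:}&\phi_k\to\phi_k\,c_b/w_k\ \ (k>b),&\phi_b\to\phi_b/\Y_b ,
\end{array}
\label{flip}
\end{equation}
and the other $\phi_k$ are unchanged. In the second case, for $\alpha\ge b$, the product $\phi_1\cdots\phi_\alpha$ is multiplied by $\Y_\alpha^{-1}\prod_{b<k\le\alpha}c_b/c_k$. Also $\p L_k/\p m_b=\p_x\log(c_b/c_k)$ for $k\ge b$. In both cases, then,
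\begin{equation}
\Delta_h\sum_{k\le\alpha}d\log\phi_k=\sum_{k\le\alpha}\frac{\p L_k}{\p m_h}\,dx-\frac{\p\mu_\alpha}{\p m_h}\,d\log\Y_\alpha .
\end{equation}
Now differentiate the first sum in (\ref{sums}) with respect to $m_h$ and use (\ref{Oform}). The terms with $L_k$ cancel, leaving
\begin{equation}
\Bigl(\frac{\p}{\p m_h}+\frac{\p\mu_\alpha}{\p m_h}\frac{\p}{\p x}\Bigr)\log\Y_\alpha\,dx
=\Delta_h\sum_{k\le\alpha}\Bigl[(X^{-1}dX)_{kk}+\omega_i|_k\,\p_i\log\Theta_E(z_\e)\Bigr].
\end{equation}
Multiplying by $x^{j+1}/(j+1)$ and taking the residue at infinity gives (\ref{mt}).

Polynomiality and homogeneity follow from Lemma B(a). Let $\alpha\le\kappa\le\gamma$. By Lemma B(b), each factor $G_{lk}$ in (\ref{C}) vanishes at $q_\kappa=0$, so $\C_{\alpha j,\gamma j'}$ is divisible by $q_\alpha\cdots q_\gamma$. At $q_\alpha=0$ the sum in (\ref{D}) is the logarithmic differential of the upper left minor of $X$, which $\Delta_h$ annihilates. So $\D_{h,\alpha j}$ is divisible by $q_\alpha$. Comparing degrees gives (\ref{vanish}). $\square$

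\medskip
No homology basis was preferred, so the theorem holds in every duality frame. For the gauge couplings themselves, write $X=X(\infty)(1+A/x+\cdots)$. Then
\begin{equation}
\C_{\alpha0,\gamma0}=\sum_{k\le\alpha}\sum_{l>\gamma}A_{kl}A_{lk},\qquad
\D_{h,\alpha0}=\Delta_h\sum_{k\le\alpha}A_{kk}.
\label{lowest}
\end{equation}
The quantities $\tau$, $z_\e$ and $\nabla_{\alpha0}$ are second derivatives of $\F$, and $u_{\alpha,2}$ is a first derivative. For $j=j'=0$, (\ref{tt}) and (\ref{mt}) are therefore closed differential equations for the Seiberg--Witten prepotential in its original variables.

\section{Supersymmetric QCD}

Take $n=2$ and drop the node index. The theory is $SU(N)$ with $N_f\le2N$ flavours, and
\begin{equation}
y^2=P^2-4F,\qquad \Y=\tfrac12(P+y),\qquad F=U\bar U ,
\end{equation}
where $\bar U$ contains $q$ and the flavours with $\e_f=0$. Condition 3 of Section 2.1 only excludes $q=1$ for $N_f=2N$. Here the masses may also coincide, provided $y^2$ has distinct roots: the proofs apply with the points $Z_f$ repeated. The matrix $M$ is
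\begin{equation}
M=\begin{pmatrix}1&U/\Y\\ \bar U/\Y&1\end{pmatrix}.
\end{equation}
We can always choose the signs so that $U$ and $\bar U$ have degree at most $N$. Then $X=M$. With primes denoting evaluation at $x'$, (\ref{Bform}) and (\ref{C}) become
\begin{equation}
B=\frac{PP'+yy'-2U\bar U'-2U'\bar U}{2yy'}\,\frac{dx\,dx'}{(x-x')^2}
-\omega_i\,\omega'_{i'}\,\p_i\p_{i'}\log\Theta_E(z_\e),
\label{Bqcd}
\end{equation}
\begin{equation}
\sum_{j,j'\ge0}\frac{(j+1)(j'+1)\,\C_{j,j'}}{x^{j+2}\,x'^{\,j'+2}}
=\frac{PP'-yy'-2U\bar U'-2U'\bar U}{2yy'\,(x-x')^2}.
\end{equation}
For $N_f<2N$ the degree bounds can be met for both values of a given $\e_f$, and then
\begin{equation}
\D_{f,j}=\res_\infty\frac{x^{j+1}}{j+1}\,\frac{P-y}{2y}\,\frac{dx}{x-m_f}.
\end{equation}
For $N_f=2N$ one uses (\ref{D}) directly.

Let $\deg U=\lceil N_f/2\rceil$, and let $S$ and $\bar S$ be the sums of the masses in $U$ and $\bar U$. The lowest equation reads
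\begin{equation}
\frac{\p^2\F}{\p(\log q)^2}=-\nabla_0^2\log\Theta_E(z_\e)+
\begin{cases}
0,&N_f\le2N-3,\\
q,&N_f=2N-2,\\
-qS,&N_f=2N-1,\\
qS\bar S/(1-q)^2,&N_f=2N.
\end{cases}
\label{qcd}
\end{equation}

If the masses are equal in pairs, put one member of each pair in $U$. Then $z_\e=0$, and (\ref{Bqcd}) is the kernel of Appendix C of \cite{EGMM}. The prepotential of that paper is $\F/2\pi i$, with $q=\Lambda^{2N-N_f}$. By the heat equation, (\ref{qcd}) becomes its formula for the second derivative in $\log\Lambda$, including the extra term for $N_f=2N-2$.

The higher times of \cite{EGMM} refer to a different local coordinate at infinity. The corresponding second derivatives are residues of the same differentials $B$ and $\Omega_h$. Lemma C thus evaluates them as well, with no bound on the order of the times.

\section{Some checks}

None of the following three checks enters the proof.

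\medskip\noindent{\it A quiver of genus zero.} Take $n=3$, $N_1=N_2=1$ and no flavours, and let $m$ be the bifundamental mass. The theta function is absent. The series $P_1=\Y_1(1+\rho_1+\rho_1\rho_2)$ and $P_2=\Y_2(1+\rho_2+\rho_1\rho_2)$ must be polynomials. The vanishing of their $1/x$ terms determines $u_{1,2}$ and $u_{2,2}$, and hence
\begin{equation}
\F=\tfrac12m^2\log q_2+m(q_2-q_1)+q_1q_2 .
\label{toy}
\end{equation}
On the other hand $X=M$ for both $\sigma_2=0$ and $\sigma_2=1$, with respectively
\begin{equation}
A=\begin{pmatrix}0&1&1\\-mq_1&-q_1-q_2&m\\q_1q_2&q_2&0\end{pmatrix},\qquad
A=\begin{pmatrix}-q_1&-m&-1\\q_1&0&1\\-q_1q_2&mq_2&-q_2\end{pmatrix}.
\end{equation}
By (\ref{lowest}), either matrix gives
\begin{equation}
\C_{10,10}=q_1q_2-mq_1,\qquad \C_{10,20}=q_1q_2,\qquad \C_{20,20}=q_1q_2+mq_2 ,
\end{equation}
and their difference gives $\D_{b,10}=-q_1$ and $\D_{b,20}=q_2$. All five equations agree with (\ref{toy}).

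\medskip\noindent{\it One instanton.} Take a node with $\beta_\alpha\ge3$ at weak coupling, and let $a_r$ be the roots of $P_\alpha$. The signs split the matter of this node as $F_\alpha P_{\alpha-1}P_{\alpha+1}={\cal U}\,\bar{\cal U}$. In the electric frame, the one-loop couplings give the term of the theta series labelled by the root $(r,s)$ as
\begin{equation}
T_{rs}=\frac{\bar{\cal U}(a_r)\,{\cal U}(a_s)}{\p_xP_\alpha(a_r)\,\p_xP_\alpha(a_s)\,(a_r-a_s)^2}.
\end{equation}
We have taken the overall sign that yields $\vartheta_4$ for pure $SU(2)$. At order $q_\alpha$, the right-hand side of (\ref{tt}) for $\gamma=\alpha$ and $j=j'=0$ is $-\sum_{r\ne s}(a_r-a_s)^2T_{rs}$. One of ${\cal U}$, $\bar{\cal U}$ has degree at most $N_\alpha-2$, so its sum over $r$ against $1/\p_xP_\alpha(a_r)$ vanishes. What remains is
\begin{equation}
\sum_r\frac{(F_\alpha P_{\alpha-1}P_{\alpha+1})(a_r)}{\p_xP_\alpha(a_r)^2}.
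\end{equation}
This is independent of $\e$ and is the known one-instanton term \cite{DKP}, with the neighbouring nodes acting as flavours.

\medskip\noindent{\it A conformal theory.} For massless $SU(2)$ with four flavours, $\F=i\pi\tau(q)a^2$ and $z_\e=0$. With dots denoting derivatives in $\log q$, (\ref{qcd}) becomes
\begin{equation}
\ddot\tau=-4\dot\tau^2\,\p_\tau\log\Theta_E(0|\tau).
\end{equation}
The curve gives $q=\vartheta_2^4/\vartheta_3^4$, so that $\dot\tau=1/(i\pi\vartheta_4^4)$. This solves the equation exactly, with $\Theta_E=\vartheta_4$.

\section{Other gauge groups}

The remaining classical groups considered in \cite{EGMM} are described by
\begin{equation}
y^2=P(x)^2-4q\,x^{2\kappa}\prod_f(x^2-m_f^2),
\end{equation}
with $P$ even of degree $2r$. Here $\kappa=2$ for $SO(2r)$, $\kappa=1$ for $SO(2r+1)$, and $\kappa=0$ for $Sp(2r)$ with two additional massless flavours. These are the curves of Section 5 with $N=2r$ and masses $\pm m_f$ and $0$.

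Choose the $A$-cycles around the cuts, which $x\to-x$ permutes, and switch on only the times with even $j$. By the uniqueness in Lemma A, symmetric values of the $a^i$ give symmetric deformations. The symmetric locus is thus a linear subspace in the coordinates $(a,m,t)$. Up to normalization, the prepotential of these theories is the restriction of $\F$ to it.

Equations (\ref{tt}) and (\ref{mt}) therefore hold for them, with $\p/\p m_f$ replaced by the difference of the derivatives in the two masses $\pm m_f$. As in \cite{EGMM}, the theta function is that of the curve of genus $2r-1$. The number of flavours may now be odd, and the masses $m_f$ are independent.

\section{Concluding remarks}

The pairing of masses in \cite{EGMM} served to make the argument of the theta function vanish. Once that argument is allowed to be $z_\e$, the pairing becomes unnecessary, and so does the hyperelliptic form of the curve. Comparing (\ref{tt}) for two choices of $\e$ also gives identities between theta functions on the Coulomb branch of any linear quiver.

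Two things have not been done here. We have not evaluated the derivatives with respect to two masses, which \cite{EGMM} also leaves as integrals. Moreover, although (\ref{hess}) holds for finite times, the polynomials $\C$ and $\D$ are computed only on the Seiberg--Witten hyperplane.

It would be interesting to extend Lemma B to quivers of types $D$ and $E$, and to affine quivers. The equations found here should also provide the contact terms needed for Coulomb branch integrals of quivers and conformal theories, along the lines of \cite{FS}.

\appendix

\section{Proofs of Lemmas A and B}

\noindent{\it Proof of Lemma A.} Covers near the given one are parametrized by their $2g+2n-2$ branch points $\xi_\nu$. Fix these, the $x_f$, and the $t_{\alpha,j}$ with $j\ge1$. There is then a unique $dQ$ with the prescribed poles and $A$-periods. Fix the integration constant by $Q=N_1\log x+O(1/x)$ near $\infty_1$.

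Equation (\ref{Q}) now defines the $t_{\alpha,0}$ and the $\Y_k$. The sum of $dQ$ over the sheets is a rational differential with the same polar parts as $\sum_k dL_k$. The two are therefore equal, and $\Y_n=1$ holds automatically.

Consider the map that sends the $\xi_\nu$ to the $2g+2n-2$ quantities
\begin{equation}
\oint_{B_i}dQ,\qquad a^i,\qquad t_{\alpha,0},\qquad \mu_\alpha .
\end{equation}
Suppose a variation $\delta\xi_\nu$ leaves all of them unchanged, and put $\eta=-\delta Q\,dx$, with $\delta Q$ taken at fixed $x$. Then $\delta Q$ is single valued. It is regular at the $Z_f$ and is $O(x^{-2})$ at each $\infty_k$. At the ramification point over $\xi_\nu$, the form $\eta$ is regular and takes the value $\delta\xi_\nu\,dQ$. So $\eta$ is holomorphic. Integration by parts gives $\oint_{A^i}\eta=2\pi i\,\delta a^i=0$, whence $\eta=0$.

At a ramification point $dx=0$, so $dQ=dw/w$ is non-zero there, by the smoothness of (\ref{curve}). Thus $\delta\xi_\nu=0$ and the map is locally invertible. Fixing the $B$-periods of $dQ$ and setting $\mu_1=0$ proves the first statement.

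By the same reasoning, each derivative of $dS$ in (\ref{whit}) is single valued and regular at the ramification points. Its $A$-periods are $2\pi i$ times the derivatives of the $a^i$. Its polar parts follow from (\ref{Q}) and from $Q\simeq\log(x-x_f)$ on $Z_f$. For $\p/\p m_h$ the poles are simple. The residue is $\p x_f/\p m_h$ on $Z_f$, and
\begin{equation}
-\frac{\p}{\p m_h}\Bigl(N_k\mu_k-N_{k-1}\mu_{k-1}+\sum_{\alpha<k}\sum_{f\in\alpha}x_f\Bigr)
\end{equation}
at $\infty_k$. These are the coefficients of $\delta_h$. Periods and polar parts determine a differential, and (\ref{whit}) follows. $\square$

\medskip\noindent{\it Proof of Lemma B.} Let ${\sf e}_r$ be the elementary symmetric polynomials, and let $\hat w_l$ be the set of roots other than $w_l$. Since $P_kc_1\cdots c_k={\sf e}_k(w_1,\dots,w_n)$, the recursion for $\chi_k$ gives
\begin{equation}
\chi_k(w_l)=\frac{{\sf e}_{k-1}(\hat w_l)}{c_1\cdots c_{k-1}}=\Y_{k-1}J_{kl},\qquad
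J_{kl}=\frac{{\sf e}_{k-1}(\hat w_l)}{w_1\cdots w_{k-1}} .
\label{chi}
\end{equation}
Each $J_{kl}$ is a polynomial in the $\rho_\alpha$. It has constant term $1$ if $k\le l$. It is divisible by $w_k/w_l=\rho_l\cdots\rho_{k-1}$ if $k>l$.

Substituting $c_b=w_b\Y_{b-1}/\Y_b$ in (\ref{psi}), we find $M=sM^0s^{-1}$, where $s$ is diagonal and
\begin{equation}
s_k=\frac{\Y_{k-1}^{1-\sigma_k}}{U_1\cdots U_{k-1}}\prod_{b\le k}\Bigl(\frac{\Y_{b-1}}{\Y_b}\Bigr)^{\sigma_b},\qquad
M^0_{kl}=J_{kl}^{1-\sigma_k}\,\frac{\prod_{b\le k}(w_b/w_l)^{\sigma_b}}{\prod_{b\le l}(w_b/w_l)^{\sigma_b}} .
\end{equation}
We have $s_k=x^{\lambda_k}(1+O(1/x))$, which defines $\lambda_k$. The entries of $M^0$ are polynomials in the $\rho_\alpha$, and the diagonal ones have constant term $1$. For $k>l$ the entry is divisible by $w_k/w_l$. That factor comes from $J_{kl}$ if $\sigma_k=0$, and from the term $b=k$ if $\sigma_k=1$.

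It follows that every principal minor of $M^0$ is a polynomial in the $\rho_\alpha$ with constant term $1$. By (\ref{rho}), its value at $x=\infty$ is a polynomial in the conformal couplings with constant term $1$. Condition 3 of Section 2.1 requires these values to be non-zero for all $\e$.

Reorder rows and columns so that $\lambda_k$ is non-increasing. The principal minors are invertible at infinity, so Gaussian elimination gives $M^0={\cal N}{\cal B}$. In the new order ${\cal N}$ is upper triangular with unit diagonal and ${\cal B}$ is lower triangular. Both are holomorphic and invertible at infinity. So is $s{\cal B}s^{-1}$, because its non-zero entries have $\lambda_k\le\lambda_l$.

In each row of $s{\cal N}s^{-1}$, remove the polynomial parts of the off-diagonal entries from left to right, by subtracting polynomial multiples of the lower rows. This gives $s{\cal N}s^{-1}=R\,{\cal N}'$, with $R$ polynomial and unitriangular and ${\cal N}'=1+O(1/x)$. Then $X={\cal N}'s{\cal B}s^{-1}$ is the required factor. These operations preserve homogeneity and divide only by principal minors of $M^0$, which proves (a).

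Return to the original order. At $q_\alpha=0$ we have $M_{kl}=0$ for $k>\alpha\ge l$, and matrices of this shape form an algebra. Each operation above adds a multiple of row $l$ to row $k$, with a multiplier that vanishes when the $(k,l)$ entry does. Hence $R$ and $X$ have the same shape. The principal minors of $R$ are $1$, so the upper left $\alpha\times\alpha$ minors of $X$ and $M^0$ agree.

It remains to compute this minor of $M^0$. Put $\iota_k=\sigma_1+\dots+\sigma_k$. Up to monomials depending only on the column, row $k$ of $M^0$ is a Laurent polynomial in $w_l$ with coefficients independent of $l$. Its powers lie between $-\iota_k$ and $k-1-\iota_k$. This range contains one more power than that of the row above, and the coefficient of the new power is a monomial in the roots, up to sign. So the minor is a monomial times a Vandermonde determinant. Since it has constant term $1$, it equals $\prod_{k<l\le\alpha}(1-w_l/w_k)$ for every $\e$. This proves (b). $\square$

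\section{Meromorphic differentials and the Szeg\"o kernel}

Here we prove Lemma C. The passage from a basis of sections to the Szeg\"o kernel, in B.2 and B.3, is standard for Lax matrices \cite{BG,Du}. What is specific to our curves is the choice of divisor and the proof that it is not special.

\subsection{The divisors}

Set
\begin{equation}
D_\e=\sum_\alpha\sum_{f\in\alpha}(\iota_\alpha+\e_f)Z_f+\sum_k(\deg\phi_k-1)\,\infty_k ,
\end{equation}
where $\deg$ is the leading power of $x$. Comparing (\ref{flip}) with (\ref{delta}) shows that
\begin{equation}
D_\e=D_0+\sum_h\e_h\delta_h,\qquad D_0=\sum_k(N_{k-1}-1)\,\infty_k .
\end{equation}

Let $D_1$ be the divisor with all $\e_h=1$. We claim that $D_0+D_1$ is the divisor of
\begin{equation}
\frac{w^{n-1}dx}{\p_wH}=\frac{dx}{\prod_{k\ne l}(1-w_k/w_l)}\qquad\mbox{on the sheet }w=w_l .
\end{equation}
At finite $x$ this form is regular, and it is non-zero except on the $Z_f$. On $Z_f$, with $f\in\alpha$, it vanishes to order $\alpha$, which is the coefficient of $Z_f$ in $D_1$. At $\infty_l$ the denominator has the degree of $w_1\cdots w_{l-1}/w_l^{l-1}$. By (\ref{psi}), this ratio is a constant times the product of the series $\phi_l$ for $D_0$ and for $D_1$. This proves the claim.

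Thus $2D_0+\sum_h\delta_h$ is a canonical divisor $K$. Taking degrees gives $g=\sum_\alpha(N_\alpha-1)$ and $\deg D_\e=g-1$.

The $\psi_k$ can have poles at finite $x$ only over the $x_f$. Let $f\in\alpha$. The denominator $c_1\cdots c_{k-1}$ in (\ref{chi}) vanishes at $x_f$ to order $\max(k-1-\alpha,0)$. Exactly $\alpha$ roots are non-zero there. Hence $\chi_k$ is regular over $x_f$, and for $k>\alpha$ it vanishes at the points outside $Z_f$.

At those points the $c_b/w$ are regular, and they vanish for $b>\alpha$. So for $k>\alpha$ the possible pole of $1/U_\alpha$ in $\psi_k$ is cancelled by $\chi_k$ or by $c_k/w$. For $k\le\alpha$ that factor is absent. On $Z_f$, the factor $c_b/w$ has a simple pole for $b\le\alpha$ and is regular otherwise, so $\psi_k$ has a pole of order at most $\iota_\alpha+\e_f$. The $\psi_k$ are therefore sections of ${\cal O}(D_\e)$ over finite $x$.

\subsection{The kernel}

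Write $D=D_\e$, and let $\Psi=R^{-1}\psi$, a column of $n$ functions. Near $\infty_l$ it equals $\phi_l$ times the $l$-th column of $X$. Its components are thus global sections of ${\cal O}(D+\sum_l\infty_l)$, and they define a map of bundles on ${\mathbb P}^1$,
\begin{equation}
{\cal O}^{\oplus n}\longrightarrow x_*{\cal O}\Bigl(D+\sum_l\infty_l\Bigr).
\end{equation}
This map is invertible at infinity, because $X(\infty)$ is. By the Riemann--Roch theorem the target has Euler characteristic $n$, hence degree zero. The determinant of the map therefore has no zeros, and the map is an isomorphism. It follows that $x_*{\cal O}(D)={\cal O}(-1)^{\oplus n}$, and so
\begin{equation}
h^0(D_\e)=0 .
\end{equation}

Define the row vector $\Psi^*$ by $\Psi^*(p')\Psi(p)=\delta_{pp'}$ for $p,p'$ in the same unramified fibre of $x$. The components of $\Psi^*dx$ form the basis dual to $\Psi$ under the trace. By duality for a finite map, they are sections of ${\cal O}(K-D)$ over finite $x$. Near $\infty_l$, $\Psi^*$ is $\phi_l^{-1}$ times the $l$-th row of $X^{-1}$. Consequently
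\begin{equation}
S_D(p,p')=\frac{\Psi^*(p')\,\Psi(p)}{x-x'}\,dx'
\label{szego}
\end{equation}
is a section of ${\cal O}(D)$ in $p$ and of ${\cal O}(K-D)$ in $p'$. Its only singularity is a simple pole on the diagonal. This is the Szeg\"o kernel of $D$.

\subsection{Theta functions}

We use two classical results \cite{Fay}. The first is Riemann's theorem. There is a divisor class $D_R$, with $2D_R\sim K$, having the following property. For $D$ of degree $g-1$, let $\zeta_D$ be the Abel image of $D-D_R$. Then $\Theta(\zeta_D)\neq0$ exactly when $h^0(D)=0$. In that case the zero divisor of $p\mapsto\Theta(\zeta_D+\int_p^{p'}\omega)$ is the unique effective divisor equivalent to $D+p'$.

The second is Corollary 2.12 of \cite{Fay}. With ${\cal E}$ the prime form and $\Theta(\zeta)\ne0$,
\begin{equation}
\frac{\Theta(\zeta+\int_p^{p'}\omega)\,\Theta(\zeta-\int_p^{p'}\omega)}{\Theta(\zeta)^2\,{\cal E}(p,p')^2}
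=B(p,p')+\omega_i(p)\,\omega_{i'}(p')\,\p_i\p_{i'}\log\Theta(\zeta).
\label{fay}
\end{equation}

Since $2D_0+\sum_h\delta_h\sim K$, the point $\zeta_{D_0}+\frac12\sum_hv_h$ is a half-period. Let $E$ be its characteristic. Then $\zeta_{D_\e}$ is this half-period plus $z_\e$, so $\Theta_E(z_\e)\ne0$. Replacing $\Theta$ by $\Theta_E$ changes its logarithm by a linear function, which drops out of the formulas below.

As a function of $p$, $S_D(p,p')$ spans $H^0(D+p')$, and $S_D(p',p)$ spans $H^0(K-D+p')$. By Riemann's theorem, $-S_D(p,p')S_D(p',p)$ has the same divisor in $p$ as the left-hand side of (\ref{fay}) at $\zeta=\zeta_D$. It also has the same leading singularity, so the two are equal. For $p$ near $\infty_k$ and $p'$ near $\infty_l$, the factors $\phi$ cancel in the product:
\begin{equation}
-S_D(p,p')\,S_D(p',p)=\frac{G_{kl}(x,x')\,G_{lk}(x',x)}{(x-x')^2}\,dx\,dx' .
\end{equation}
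This proves (\ref{Bform}).

Finally, take $\e_h=0$ in $D$ and write $\zeta=\zeta_D$. Then
\begin{equation}
\frac{S_{D+\delta_h}(p,p')}{S_D(p,p')}
=\frac{\Theta(\zeta+v_h+\int_p^{p'}\omega)\,\Theta(\zeta)}{\Theta(\zeta+\int_p^{p'}\omega)\,\Theta(\zeta+v_h)}\,
\exp\Bigl(-\int_{p'}^p\Omega_h\Bigr).
\end{equation}
Indeed, when $p$ goes around $B_i$, the theta quotient acquires the factor $e^{2\pi iv_{h,i}}$ and the exponential its inverse. So both sides are meromorphic functions of $p$. They have the same divisor and equal $1$ at $p=p'$.

Taking the logarithmic derivative in $p$ at $p=p'$, and using (\ref{szego}), we get
\begin{equation}
\Delta_h\bigl[\Psi^*d\Psi\bigr]=-\Omega_h-\omega_i\,\Delta_h\bigl[\p_i\log\Theta_E(z_\e)\bigr].
\end{equation}
Near $\infty_k$ we have $\Psi^*d\Psi=(X^{-1}dX)_{kk}+d\log\phi_k$. This gives (\ref{Oform}) and completes the proof of Lemma C. $\square$

\end{document}
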